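\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Asymptotically exact mobility of two-dimensional electrons coupled to hybrid plasmon-phonon modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-field Boltzmann equation for two-dimensional electrons in a polar lattice is solved in the limit of large optical phonon energy. The collision term contains the full total dielectric function, electron-electron scattering, and phonon drag, and no plasmon-pole approximation is made. The mobility is proved to follow an activation law with the uncoupled phonon energy. Its prefactor is determined, for any degeneracy and drag, by a one-dimensional problem at the phonon emission threshold. The prefactor is found in closed form for nondegenerate and for degenerate electrons without drag, and for strong phonon emission with arbitrary degeneracy and drag. Explicit bounds cover the other cases. The lower hybrid mode reduces the mobility by carrying electrons across the threshold, but it does not change the activation energy.
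\end{abstract}
\maketitle

\section{Introduction}

Free carriers in a polar semiconductor mix the longitudinal-optical (LO) phonon with plasmons and electron-hole pairs. This mixing affects transport in bulk GaAs \cite{SAN95ab}, in polar heterostructures \cite{HF}, and in atomically thin materials \cite{MS}. It is especially delicate in two dimensions, where the plasmon is gapless and is thermally excited even when the LO phonons are frozen out.

All of these excitations are contained in the total dielectric function $\epsilon_T(q,\omega)$. Sanborn \cite{SAN95c} used it to calculate the mobility of two-dimensional electrons coupled to bulk phonons, with a plasmon-pole self-energy, equilibrium phonons, and no electron-electron collision term. Mode coupling reduced the mobility, most strongly at low temperature and density, and the effect was attributed to the thermal occupation of the lower hybrid mode. Hauber and Fahy \cite{HF}, and recently Macheda and Sohier \cite{MS}, removed these approximations by solving coupled equations for the electrons and the modes. All of these solutions are numerical. The usual analytic formulas either omit electron-electron collisions \cite{KAD,GSS} or assume a displaced Fermi distribution \cite{LT}, and at low temperature the two differ by a factor of order $\hbar\omega_{LO}/k_BT$. The competition between electron-electron collisions and phonon emission near threshold is a classical subject \cite{GL}. The closest work is that of Esipov and Levinson \cite{EL}, who described it by an integral equation in order to find the energy loss of a nondegenerate two-dimensional gas.

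The present paper derives the exact leading behavior of the mobility from the complete coupled mode collision term, as $\omega_{LO}$ becomes large with the electron gas and the splitting $\omega_{LO}-\omega_{TO}$ held fixed. Matching upper and lower bounds reduce the Boltzmann equation to a threshold problem that retains dynamical screening, Pauli blocking, and drag. A correlation identity then gives its solution for both Maxwell and Fermi statistics. The threshold picture is that of references \cite{GL,EL}, and the Maxwell case is a problem of standard Wiener-Hopf type. The reduction of the coupled mode equation, the resulting mobility formulas and bounds, and the Fermi solution appear to be new.

\section{Inelastic scattering from damped hybrid modes}

\subsection{Collision term}

Units with $\hbar=m^*=k_BT=1$ are used. The electrons have energy $E=k^2/2$, distribution $f=(1+e^{E}/z)^{-1}$, and concentration $n=\ln(1+z)/\pi$. The Bose function is $N(\omega)$. Write
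\[
\omega_0=\omega_{LO},\quad \delta=\omega_0-\omega_{TO},\quad
\Delta^2=\omega_0^2-\omega_{TO}^2,\quad K=(2\omega_0)^{1/2}.
\]
In a transition ${\bf k}\to{\bf k}+{\bf q}$ with energy transfer $\omega>0$, the component of ${\bf k}$ along ${\bf q}$ changes from $p=\omega/q-q/2$ to $p'=p+q$. The transverse component $k_\perp$ is unchanged. Primes on $p$, $E$, $f$, $\psi$, and $\chi$ refer to the final state.

With $v_q=2\pi e^2/q$, the random-phase approximation (RPA) gives
\begin{gather}
\epsilon_T=\epsilon_\infty+v_q\Pi+\frac{\epsilon_\infty\Delta^2}{D},\qquad
D=\omega_{TO}^2-\omega^2-i\omega\gamma(\omega),\label{EPS}\\
\Pi=\frac{H(p)-H(p')}{q},\qquad
H(p)=\frac{1}{2\pi^2}\int\frac{\phi(s)\,ds}{s-p-i0},\qquad
\phi(p)=\int dk_\perp f .\label{PI}
\end{gather}
The anharmonic damping $\gamma(\omega)$ equals a constant $\gamma$ in a window $|\omega-\omega_0|\le w$ and vanishes outside it. The result will not depend on $w$. Damping far below $\omega_0$ would describe multiphonon scattering, a separate mechanism that is omitted along with acoustic phonons and impurities.

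By isotropy, the distribution in a weak field along $x$ is $f+f(1-f)k_x\psi(E)$. Transitions are governed by the spectral function $\ell=v_q\,{\rm Im}(-1/\epsilon_T)$. A fraction $\eta=v_q\,{\rm Im}\,\Pi/{\rm Im}\,\epsilon_T$ of it describes collisions with a second electron, and the rest describes transfers to the anharmonic bath. For the bath part, the quadratic form of the linearized collision term contains the mean square of the change in ${\bf k}\psi$. For the electronic part it contains the variance of this change, since the second electron makes a transition with opposite $({\bf q},\omega)$. The sum, averaged over the direction of ${\bf q}$, is
\begin{equation}
Q[\psi]=\frac{1}{4\pi^3}\int_0^\infty\! dq\int_0^\infty\! d\omega\,\ell N
\int dk_\perp f(1-f')\left\{k_\perp^2(\psi'-\psi)^2+L^2-\eta\bar L^2\right\}.\label{Q}
\end{equation}
Here $L=p'\psi'-p\psi$, and $\bar L$ is its average over $k_\perp$ with weight $f(1-f')$. Equation (\ref{Q}) has the structure of the coupled equations of references \cite{HF,MS} after the mode distribution is eliminated, although reference \cite{MS} models the anharmonic rate differently. The standard variational principle \cite{ZIMAN} gives the exact mobility $\mu$ as
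\begin{equation}
\frac{e}{\mu}=\frac1n\inf_{J[\psi]=n}Q[\psi],\qquad
J[\psi]=\frac1\pi\int_0^\infty dE\,Ef(1-f)\psi ,\label{VAR}
\end{equation}
where $J[1]=n$.

\subsection{Threshold problem}

The limit to be taken is
\begin{equation}
\omega_0\to\infty,\qquad \gamma\to0,\qquad \gamma\omega_0\to\gamma_*\in(0,\infty],\label{LIM}
\end{equation}
with $z$, $e^2$, $\epsilon_\infty$, $\delta$, and $w$ fixed. The Landau damping of the phonon is of order $1/\omega_0$, so that finite $\gamma_*$ means finite drag, and $\gamma_*=\infty$ means none. With $\epsilon=1+v_q\Pi/\epsilon_\infty$, define
\begin{equation}
A(\omega)=\frac{1}{\pi^2\delta}\int_0^\infty\frac{dq}{q}\,{\rm Im}\frac{-1}{\epsilon(q,\omega)},\qquad
r(p)=\frac{e^2\delta}{\epsilon_\infty\gamma_*}\,\phi(p).\label{A}
\end{equation}
For a function $h(x)$ of the energy $x$ above the emission threshold, let
\begin{align}
{\cal D}[h]&=z\int_{-\infty}^\infty dx\,e^{-x}\int_0^\infty d\omega\,N(\omega)A(\omega)\,[h(x+\omega)-h(x)]^2,\label{D}\\
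{\cal K}[h]&=\int\frac{dp}{2\pi}\left\{\int dk_\perp fh^2-\frac{r(p)}{1+r(p)}\,\frac{\left(\int dk_\perp fh\right)^2}{\phi(p)}\right\}.\label{KK}
\end{align}
In (\ref{KK}), both $f$ and $h$ have the argument $x=(p^2+k_\perp^2)/2$. Without drag, ${\cal K}=\int_0^\infty fh^2dx$. Let $F$ be the minimum of ${\cal D}+{\cal K}$ over all $h$ for which $u=e^{-x/2}(1-h)$ is square integrable. The next three subsections prove that, in the limit (\ref{LIM}),
\begin{equation}
\frac{1}{Q_*}\inf_{J[\psi]=n}Q[\psi]\to F,\qquad
Q_*=\frac{e^2\delta}{\epsilon_\infty}Ke^{-\omega_0}.\label{MAIN}
\end{equation}

Plancherel's theorem puts (\ref{D}) in the form
\begin{equation}
{\cal D}=z\int\frac{dt}{2\pi}\Lambda(t)|\hat u(t)|^2,\qquad
\Lambda(t)=\int_0^\infty d\omega\,A(\omega)\frac{\cosh(\omega/2)-\cos t\omega}{\sinh(\omega/2)} .\label{LAM}
\end{equation}
Clearly $\Lambda(t)\ge\Lambda(0)>0$. Below, $C$ denotes positive constants independent of $\omega_0$.

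\subsection{The upper hybrid mode}

Since $\phi$ is smooth and rapidly decreasing, $H$ is bounded and $|dH/dp|\le C/(1+p^2)$. Also, $p\ge\omega/2q$ when $q^2\le\omega$. Equation (\ref{PI}) therefore gives
\begin{equation}
v_q|\Pi|\le\frac{C}{q^2},\qquad
v_q|\Pi|\le\frac{Cq}{\omega^2}\ \ (q^2\le\omega),\qquad
(1+N)\,{\rm Im}\,\Pi\le\frac Cq\,e^{-p^2/2}.\label{EST}
\end{equation}
The last bound follows from $f-f'=(1-e^{-\omega})f(1-f')$.

In the window, put $\omega=\omega_0+\gamma\xi$ and $\Sigma=v_q\Pi$. By (\ref{EST}), $|\Sigma|\le C/\omega_0$ for all $q$, so $\Sigma/\gamma$ is bounded. At fixed $p$ and $\xi$, one has $q/K\to1$ and $\Sigma/\gamma\to\pi e^2H(p)/\gamma_*$. In particular, $2\delta\,{\rm Im}\,\Sigma/\epsilon_\infty\gamma\to r(p)$. From (\ref{EPS}),
\[
{\rm Im}\frac{-1}{\epsilon_T}=
\frac{|D|^2\,{\rm Im}\,\Sigma+\epsilon_\infty\Delta^2\omega\gamma}
{4\omega_0^2\gamma^2|\epsilon_\infty+\Sigma|^2|Z|^2},\qquad
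Z=\xi\Bigl(1+\frac{\gamma\xi}{2\omega_0}\Bigr)+\frac{i\omega}{2\omega_0}
+\frac{\Delta^2\Sigma}{2\omega_0\gamma(\epsilon_\infty+\Sigma)} .
\]
The last term of $Z$ is bounded and has a nonnegative imaginary part, so $|Z|\ge(1+|\xi|)/C$. Since $|D|\le C\omega_0$,
\begin{equation}
{\rm Im}(-1/\epsilon_T)\,d\omega\le C\,d\xi/(1+\xi^2)\label{DOM}
\end{equation}
throughout the window. At fixed $p$ and $\xi$,
\begin{equation}
{\rm Im}\frac{-1}{\epsilon_T}\,d\omega\to\frac{\delta}{\epsilon_\infty}\,
\frac{\frac12(1+r)\,d\xi}{(\xi+\xi_p)^2+\frac14(1+r)^2},\qquad
\eta\to\frac{r}{1+r},\label{LOR}
\end{equation}
where $\xi_p=\pi e^2\delta\,{\rm Re}\,H(p)/\epsilon_\infty\gamma_*$. The Lorentzian has total weight $\pi\delta/\epsilon_\infty$. Using $v_q|dq|=2\pi e^2|dp|/p'$, the part of (\ref{Q}) that comes from the window is
\begin{equation}
Q_w=\frac{e^2}{2\pi^2}\int\frac{dp\,d\omega}{p'}\,N\,{\rm Im}\frac{-1}{\epsilon_T}
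\int dk_\perp f(1-f')\left\{k_\perp^2(\psi'-\psi)^2+L^2-\eta\bar L^2\right\}.\label{QW}
\end{equation}

\subsection{Lower bound on the collision term}

Take trial functions with $J[\psi]=n$ along a sequence that realizes the lower limit of the left side of (\ref{MAIN}). One may assume $Q[\psi]\le CQ_*$. The transverse term in (\ref{Q}) is not reduced by $\eta$, and the remaining terms have a nonnegative average. Hence
\begin{equation}
Q\ge\frac{1}{2\pi^3}\int dE\int d\omega\,Nf(1-f')(\psi'-\psi)^2
\int dq\,\ell\,(2E-p^2)_+^{1/2}.\label{PERP}
\end{equation}

This inequality forces $\psi$ to be close to 1 almost up to the threshold. On the compact set $1\le\omega\le4$, $|p|\le1$, the function $\ell$ is bounded below uniformly for large $\omega_0$. Therefore
\[
\int_0^\infty dE\,\rho(E)\int_1^4d\omega\,[\psi(E+\omega)-\psi(E)]^2\le CQ,\qquad
\rho(E)=\frac{Ee^{-E}}{1+E^{1/2}} .
\]
Let $I_j=[j,j+1]$ and $\rho_j=\int_{I_j}\rho$, and let $c_j$ be the unweighted mean of $\psi$ on $I_{j+2}$. Jensen's inequality gives
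\[
\sum_{j\ge0}\int_{I_j}dE\,\rho\left[(\psi-c_j)^2+(\psi-c_{j+1})^2\right]\le CQ ,
\]
and thus $\sum_j\rho_j(c_{j+1}-c_j)^2\le CQ$. Since $\rho_j/\rho_i\le Ce^{-(j-i)/2}$ for $j>i$,
\[
\rho_j^{1/2}|c_j-c_0|\le C\sum_{i<j}e^{-(j-i)/4}\rho_i^{1/2}|c_{i+1}-c_i| .
\]
Young's convolution inequality now yields $\int\rho(\psi-c_0)^2dE\le CQ$. The condition $J[\psi]=J[1]$ and the Schwarz inequality give $(c_0-1)^2\le CQ$, so that
\begin{equation}
\int_0^\infty dE\,\rho(E)[\psi(E)-1]^2\le CQ\le CKe^{-\omega_0}.\label{POIN}
\end{equation}

Now $\rho(\omega_0+x)/Ke^{-\omega_0}\to e^{-x}/\sqrt2$ uniformly on bounded intervals. By (\ref{POIN}), a subsequence of the functions $\psi(\omega_0+x)$ converges weakly in $L^2$ on every bounded interval to some $h(x)$, and $e^{-x/2}(1-h)$ is square integrable on the whole line.

The integral of a square against uniformly convergent nonnegative weights is lower semicontinuous under weak convergence. Apply this first to (\ref{PERP}), with $x=E-\omega_0$ and with $(q,\omega,x)$ restricted to a compact set on which $q,\omega>0$. There $\epsilon_T\to\epsilon_\infty\epsilon$, $(2E-p^2)^{1/2}/K\to1$, and $e^{\omega_0}f(1-f')\to ze^{-x}$. Enlarging the set shows that frequencies below the window contribute at least ${\cal D}[h]$ to $\liminf Q/Q_*$.

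In (\ref{QW}), drop the transverse term. Write the average of $L^2-\eta\bar L^2$ as $1-\eta$ times the mean of $L^2$, plus $\eta/2$ times the mean of $[L(k_{\perp1})-L(k_{\perp2})]^2$. Both integrands are nonnegative and can be restricted to compact sets of $(p,k_\perp,\xi)$. With $x=E$,
\[
L/K=(p'/K)\,\psi(\omega_0+x+\gamma\xi)-p\,\psi(x)/K .
\]
The first term converges weakly to $h(x)$, since $d^2k=dx\,d\theta$ and $\gamma\xi\to0$. The second tends to zero by (\ref{POIN}). Using (\ref{LOR}) and enlarging the sets gives $\liminf Q_w/Q_*\ge{\cal K}[h]$. The two frequency ranges are disjoint, so $\liminf Q/Q_*\ge F$.

\subsection{Upper bound on the collision term}

Choose $\psi(E)=h(E-\omega_0)$ with $h=1-\chi$, where $\chi$ is smooth and supported in a bounded interval $[-B,B]$. Then $J[\psi]\to n$. Constants may now depend on $\chi$. The braces in (\ref{QW}) are bounded by $C(K^2+k^2)$, and $L/K\to h(x)$. Equations (\ref{DOM}) and (\ref{LOR}) and dominated convergence give $Q_w/Q_*\to{\cal K}[h]$.

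Outside the window $\eta=1$, so (\ref{Q}) contains the variance of the change in ${\bf k}\psi$. The change in ${\bf k}$ itself is the constant ${\bf q}$. The variance is therefore at most the mean of
\begin{equation}
Y=|({\bf k}+{\bf q})\chi'-{\bf k}\chi|^2
=2E(\chi'-\chi)^2+2\omega\chi'(\chi'-\chi)+q^2\chi\chi' .\label{Y}
\end{equation}
This quantity is at most $CK^2$, and it vanishes unless $E$ or $E'$ is within $B$ of $\omega_0$. In that case
\[
Nf(1-f')=(1+N)f'(1-f)\le C(1+N)e^{-\omega_0}.
\]
The set of such $k_\perp$ has length at most $[G(p)+G(p')]/K$, where $G(p)/K$ is the length of the section at $p$ of the annulus $|k^2/2-\omega_0|\le B$. Elementary geometry gives
\begin{equation}
G(p)\le C\ \ (|p|\le K/2),\qquad G\le CK,\qquad \int G\,dp\le CK .\label{G}
\end{equation}

Fix a large $M$ and let $U_M=\{q\le M,\ \omega^2\le Mq\}$. This region contains the weakly damped plasmon. Outside $U_M$, (\ref{EST}) gives $v_q|\Pi|\le CM^{-2/3}$. To see this, use the second bound if $q\le M$ and $q^2\le\omega$, and otherwise use the first, with $q^3>M$. Outside the window the lattice part of $\epsilon_T$ has modulus at least $\epsilon_\infty w/(w+\delta)$. Hence $\ell\le Cv_q^2\,{\rm Im}\,\Pi$ outside both regions, with $C$ independent of $M$. Since $d\omega=q\,dp$, this part of $Q/Q_*$ is at most
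\begin{equation}
C\int_{U_M^c}\frac{dq\,dp}{q^2}\,e^{-p^2/2}[G(p)+G(p+q)]
\le C\int_{U_M^c}\frac{dq\,dp}{q^2}\,e^{-p^2/4}+\frac CK .\label{OUT}
\end{equation}
Here (\ref{G}) shows that $e^{-p^2/4}G(p)$ is bounded, as is $e^{-p^2/4}G(p+q)$ for $q\le K/4$. The remaining part, with $q>K/4$, is at most $CK^{-2}\int G$. The last integral in (\ref{OUT}) is finite, because $p>(M/q)^{1/2}-q/2$ for $q\le M$, and it tends to zero as $M\to\infty$.

Inside $U_M$, constants may depend on $M$. For large $\omega_0$, $\epsilon_T$ coincides there with the causal function obtained by setting $\gamma=0$. The Kramers-Kronig relation for that function gives
\begin{equation}
\int_0^{(Mq)^{1/2}}\frac{d\omega}{\omega}\,{\rm Im}\frac{-1}{\epsilon_T}\le\frac{\pi}{2\epsilon_\infty}.\label{SUM}
\end{equation}
Also $1+N\le C/\omega$, and (\ref{Y}) gives $Y\le C(K^2\omega^2+q^2)\le CK^2q$. The contribution to $Q/Q_*$ per unit $q$ is thus at most $C\sup_\omega[G(p)+G(p')]$. Since $|p|,p'\le(M/q)^{1/2}+M$, this is bounded except for $q<C/K^2$, and those $q$ contribute $O(1/K)$ in total.

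At each fixed $q$, $\epsilon_T$ converges uniformly on $0\le\omega\le(Mq)^{1/2}$ to $\epsilon_\infty\epsilon$, which has no zero there. Moreover $dk_\perp=dx/|k_\perp|$ on each branch, $|k_\perp|/K\to1$, and $Y/K^2\to(\chi'-\chi)^2$. By dominated convergence, $U_M$ contributes at most ${\cal D}[h]$ in the limit. Letting $M\to\infty$ gives $\limsup Q/Q_*\le{\cal D}[h]+{\cal K}[h]$.

The estimates (\ref{EST}) and (\ref{SUM}), applied in the same two regions to $\epsilon_\infty\epsilon$, show that $\int A(\omega)\min(\omega,1)\,d\omega<\infty$. Hence $\Lambda(t)\le C(1+t^2)$, and smooth $u$ of compact support are dense in the norm (\ref{LAM}). The form ${\cal K}$ is continuous in that norm, because $f\le ze^{-x}$ and $\Lambda\ge\Lambda(0)$. The trial functions can therefore approach $F$, which completes the proof of (\ref{MAIN}).

\subsection{Solution of the threshold problem}

For $\kappa>0$ and $\chi=e^{x/2}u$, consider
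\begin{equation}
{\cal E}_\kappa=\min_u\left\{\kappa\int\frac{dt}{2\pi}\Lambda|\hat u|^2+\int dx\,V(\chi^2-2\chi)\right\},\label{EK}
\end{equation}
with either $V=e^{-x}\Theta(x)$ or $V=(1+e^x)^{-1}$. In both cases $Ve^x\le1$ and $Ve^{x/2}$ is square integrable. There is a unique minimizer, and ${\cal E}_\kappa\to0$ as $\kappa\to\infty$. The minimizer satisfies
\[
\kappa\Lambda\hat u=\hat y,\qquad y=Ve^{x/2}(1-\chi),\qquad {\cal E}_\kappa=-\int V\chi\,dx .
\]
Put $g=u+y$ and introduce the correlation function $R(s)=\int y(x)g(x+s)\,dx$. Its Fourier transform is $\hat R=\kappa\Lambda(1+\kappa\Lambda)|\hat u|^2$, so $R$ is even. Differentiating (\ref{EK}) at the minimum gives
\begin{equation}
\frac{d{\cal E}_\kappa}{d\kappa}=\int\frac{dt}{2\pi}\Lambda|\hat u|^2
=\int\frac{dt}{2\pi}\frac{\hat R(t)}{\kappa(1+\kappa\Lambda)} .\label{HF}
\end{equation}
In both cases, evenness determines $R$ without knowledge of $u$.

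For $V=e^{-x}\Theta(x)$, one has $g=e^{-x/2}$ on $x>0$, and $\int e^{-x/2}y\,dx=1+{\cal E}_\kappa$. Thus $R(s)=(1+{\cal E}_\kappa)e^{-s/2}$ for $s>0$, and $\hat R=(1+{\cal E}_\kappa)/(t^2+\frac14)$. Integrating (\ref{HF}) from $\kappa=\infty$ gives
\begin{equation}
1+{\cal E}_\kappa=\exp\Bigl[-\Bigl\langle\ln\Bigl(1+\frac{1}{\kappa\Lambda}\Bigr)\Bigr\rangle\Bigr],\qquad
\langle\,\cdots\rangle=\int_{-\infty}^\infty\frac{dt}{2\pi}\frac{(\cdots)}{t^2+\frac14}.\label{MAX}
\end{equation}
This is a geometric mean of the type familiar from Szeg\H{o}'s theorem \cite{SZ}.

To apply it, note that $r(p)\le r(0)$ and that $ze^{-x}/(1+z)\le f\le ze^{-x}$ for $x>0$. By the Schwarz inequality, ${\cal K}$ lies between $1/\sigma$ and 1 times $z\int_0^\infty e^{-x}h^2dx$, where $\sigma=(1+z)[1+r(0)]$. Equation (\ref{MAX}) with $\kappa=\sigma$ and with $\kappa=1$ then gives
\begin{equation}
z\,e^{-\langle\ln(\sigma+1/\Lambda)\rangle}\le F\le z\,e^{-\langle\ln(1+1/\Lambda)\rangle}.\label{BND}
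\end{equation}

For $V=(1+e^x)^{-1}$, put $a=V(1-\chi)$. Then $y=e^{x/2}a$ and $g=e^{-x/2}(1-a)$. Since $y$ and $g$ are square integrable, $a-\Theta(-x)$ is integrable. From $R(s)=e^{-s/2}\int a(x)[1-a(x+s)]\,dx$ it follows that
\[
e^{s/2}R(s)-e^{-s/2}R(-s)=\int dx\,[a(x)-a(x+s)]=s .
\]
Thus $R(s)=s/[2\sinh(s/2)]$ and $\hat R=\pi^2/\cosh^2\pi t$. Integrating (\ref{HF}) gives ${\cal E}_1=-S$, with
\begin{equation}
S=\frac\pi2\int_{-\infty}^\infty\frac{dt}{\cosh^2\pi t}\,\ln\Bigl(1+\frac{1}{\Lambda(t)}\Bigr).\label{S}
\end{equation}
The expression for $\hat R$ also shows that the minimizer has $\|u\|_2\le1/\Lambda(0)$.

Now let $r=0$ and shift the origin of $x$ by $\ln z$. Then $F-\ln(1+z)$ is the minimum (\ref{EK}) with $\kappa=1$ and with $V=(1+e^x)^{-1}$ set to zero for $x<-\ln z$. Truncating $\chi$ to the interval $[0,1]$ increases neither ${\cal D}$ nor ${\cal K}$, so the minimizer of this problem has $\chi^2-2\chi\le0$. Restoring the missing part of $V$ can therefore only lower the minimum. Conversely, using the whole-line minimizer as a trial function costs at most
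\[
2\int_{-\infty}^{-\ln z}e^{x/2}|u|\,dx\le2z^{-1/2}\|u\|_2 .
\]
Hence, without drag,
\begin{equation}
0\le F-\ln(1+z)+S\le\frac{2}{\Lambda(0)\,z^{1/2}} .\label{DEG}
\end{equation}

\section{Results and conclusions}

In ordinary units, equations (\ref{VAR}) and (\ref{MAIN}) give the mobility in the limit (\ref{LIM}) as
\begin{equation}
\mu=\frac{e}{m^*\Gamma}\,\frac{k_BT}{\hbar\omega_{LO}}\,
\frac{e^{\hbar\omega_{LO}/k_BT}}{\cal P}\,[1+o(1)],\qquad
{\cal P}=\frac{F}{\ln(1+z)} .\label{MU}
\end{equation}
Here $\Gamma$ is the phonon emission rate at threshold. In reduced units it is $2\pi e^2\delta/\epsilon_\infty K$, which equals $\pi\alpha\omega_{LO}$ to leading order, with $\alpha$ the Fr\"ohlich constant. The function $\Lambda$ measures the rate of electronic energy exchange in units of $\Gamma$. Equation (\ref{BND}) and the trial function $h=1$ show that $0<{\cal P}\le1$.

The prefactor is explicit in three regimes. For nondegenerate electrons and weak drag, (\ref{BND}) gives
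\begin{equation}
{\cal P}=\exp\Bigl\langle\ln\frac{\Lambda}{1+\Lambda}\Bigr\rangle\,\bigl[1+O\bigl(z+r(0)\bigr)\bigr].\label{P1}
\end{equation}
For degenerate electrons without drag, (\ref{DEG}) gives
\begin{equation}
{\cal P}=1-\frac{S}{\ln(1+z)}+O\Bigl(\frac{z^{-1/2}}{\Lambda(0)\ln(1+z)}\Bigr).\label{P2}
\end{equation}
For strong emission, meaning large $\delta$ at fixed $z$ and $r(0)$, one has $\Lambda\propto1/\delta\to0$. The two sides of (\ref{BND}) then agree to leading order for any degeneracy and drag, and
\begin{equation}
{\cal P}=\frac{z}{\ln(1+z)}\,e^{\langle\ln\Lambda\rangle}\,[1+o(1)].\label{P3}
\end{equation}
Since $\Gamma\Lambda$ does not depend on $\delta$, the mobility in this regime is activated with the phonon energy but is independent of the electron-phonon coupling strength and of the drag. In each case the dynamical screening enters through quadratures of the RPA loss function, and no iteration is needed.

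As an illustration, neglect degeneracy and screening in (\ref{A}). With $q_D=2\pi ne^2/\epsilon_\infty$, the loss function becomes
\[
(2\pi)^{1/2}q_Dq^{-2}\sinh(\omega/2)\,e^{-\omega^2/2q^2-q^2/8}.
\]
The frequency integral in (\ref{LAM}) is $\pi q_Dq^{-1}[1-e^{-q^2(t^2+1/4)/2}]$, and the $q$ integral gives $\Lambda=(1+4t^2)^{1/2}/b$ with $b=(8\pi)^{1/2}\delta/q_D$. Then (\ref{P1}) reads
\[
{\cal P}=\exp\Bigl[-\frac2\pi\int_0^{\pi/2}d\theta\,\ln(1+b\cos\theta)\Bigr],
\]
which tends to $2/b$ for large $b$. In that range the mobility is inversely proportional to the concentration.

Equation (\ref{MU}) also fixes the relation between the two usual approximations. Without electron-electron collisions, the momentum relaxation rate of a nondegenerate gas is $\Gamma e^{-\hbar\omega_{LO}/k_BT}$ \cite{GSS}. An electron that absorbs a phonon then reemits it and gives back the large momentum $K$ to the lattice, so that only its own thermal momentum is lost. With collisions, the rate is larger by the factor ${\cal P}\hbar\omega_{LO}/k_BT$, which is unbounded in the present limit. The displaced Fermi distribution with equilibrium phonons corresponds to ${\cal P}=1$, and it overestimates the rate by the factor $1/{\cal P}$.

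The lower hybrid mode enters through $A(\omega)$, and $F$ increases with $A$. This mode therefore reduces the mobility, in agreement with the sign found in reference \cite{SAN95c}, but the mechanism is different. In the plasmon-pole model, the rate for scattering from the lower mode at fixed $q$ falls only as $(\delta/\omega_{LO})^2$, and the equilibrium assumption counts those collisions as momentum loss. In (\ref{Q}) they conserve the total electron momentum. They matter because they carry an electron below the threshold before it can reemit, and the activation energy remains $\hbar\omega_{LO}$.

These statements are exact for the RPA Boltzmann equation of a strictly two-dimensional parabolic band, in the limit (\ref{LIM}). No rate of convergence has been established, and the limit is not uniform as $n\to0$, where ${\cal P}\to0$. For GaAs at 77 K, $\hbar\omega_{LO}/k_BT$ is only about 5.4, so corrections may be appreciable. Outside the three regimes above, ${\cal P}$ is determined by (\ref{D}) and (\ref{KK}) and bounded by (\ref{BND}), but has not been found in closed form.

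\end{document}
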